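\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\TT{{\mathbb T}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Forcing quasirandomness of permutations\\ requires six patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ of permutations is forcing if a sequence of permutations must be quasirandom
whenever the density of each $\pi\in S$ in it tends to $1/\lvert\pi\rvert!$.
There are forcing sets of eight $4$-point permutations, and there is a forcing set of six permutations of mixed orders;
the best lower bounds have been five and four, respectively.
We prove that both constructions are optimal:
every forcing set has at least six elements, and every forcing set of $4$-point permutations has at least eight.
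The proofs do not use a computer.
\end{abstract}

\section{Introduction}

Large combinatorial structures that share the statistics of random ones are called quasirandom.
A central discovery of the subject, made for graphs by R\"odl~\cite{Rod}, Thomason~\cite{Tho} and Chung, Graham and Wilson~\cite{CGW},
is that a few of these statistics can control all the others.
We determine how many are needed in the case of permutations, whose quasirandomness was introduced by Cooper~\cite{Coo}.

We start with the definitions needed to state the results.
A \emph{$k$-permutation}, or a permutation of \emph{order} $k$, is a bijection $\pi$ of $[k]=\{1,\ldots,k\}$;
we write it as the word $\pi(1)\ldots\pi(k)$ and set $\lvert\pi\rvert=k$.
The \emph{density} $d(\pi,\Pi)$ is the proportion of the $k$-term subsequences of a permutation $\Pi$ that are ordered in the same way as $\pi$.
A sequence $(\Pi_i)_{i\in\NN}$ of permutations with orders tending to infinity is \emph{quasirandom} if
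\begin{equation}\label{eq:qr}
\lim_{i\to\infty}d(\pi,\Pi_i)=\frac{1}{\lvert\pi\rvert!}
\end{equation}
for all permutations $\pi$.
A set $S$ of permutations is \emph{forcing} if every such sequence that satisfies \eqref{eq:qr} for all $\pi\in S$ is quasirandom.
It is \emph{$\Sigma$-forcing} if the sum of the equations \eqref{eq:qr} over $\pi\in S$ already implies quasirandomness.

Answering a question of Graham, Kr\'al' and Pikhurko~\cite{KP} proved that the set of all $4$-permutations is forcing.
In the language of independence tests, this goes back to Hoeffding~\cite{Hoe} and Yanagimoto~\cite{Yan}.
Bergsma and Dassios~\cite{BD} found a $\Sigma$-forcing set of eight $4$-permutations, and
Chan, Kr\'al', Noel, Pehova, Sharifzadeh and Volec~\cite{CKNPSV} found all $\Sigma$-forcing sets of $4$-permutations.
We state their result in terms of the six cosets of the Klein four-group,
which are the sets of the form $\{abcd,badc,cdab,dcba\}$:
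\begin{align*}
K_1&=\{1234,2143,3412,4321\}, & K_2&=\{1243,2134,3421,4312\},\\
K_3&=\{1432,2341,3214,4123\}, & K_4&=\{1324,2413,3142,4231\},\\
K_5&=\{1342,2431,3124,4213\}, & K_6&=\{1423,2314,3241,4132\}.
\end{align*}

\begin{theorem}[\cite{CKNPSV}]\label{thm:sigma}
The $\Sigma$-forcing sets of $4$-permutations are
$K_1\cup K_2$, $K_1\cup K_3$, $K_4\cup K_5$, $K_4\cup K_6$, $K_1\cup K_2\cup K_3$ and their complements.
\end{theorem}

Theorem~\ref{thm:sigma} leaves open whether fewer patterns suffice
if each density is prescribed separately or if other orders are allowed.
Crudele, Dukes and Noel~\cite{CDN} showed that the set
\[\{123,321,2143,3412,2413,3142\}\]
is forcing, and that no single non-negative combination of at most five densities forces quasirandomness.
Kure\v cka~\cite{Kur} proved that a forcing set has at least four elements, and
Kr\'al', Lee and Noel~\cite{KLN} proved that a forcing set of $4$-permutations has at least five.
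These are the bounds recorded in the recent survey~\cite{BFW}; see also~\cite{CD} for related work.
Our two main results close both gaps.

\begin{theorem}\label{thm:six}
Every forcing set of permutations, of arbitrary orders, has at least six elements.
\end{theorem}

\begin{theorem}\label{thm:eight}
Every forcing set of $4$-permutations contains one of the sets
\begin{itemize}
\item $K_1\cup K_2$, $K_1\cup K_3$, $K_4\cup K_5$, $K_4\cup K_6$, $K_1\cup K_5\cup K_6$,
\item $K_3\cup K_4$, $K_3\cup K_5\cup K_6$.
\end{itemize}
In particular, it has at least eight elements.
\end{theorem}

So the minimum size of a forcing set is exactly six, and it is exactly eight for $4$-permutations.
The five sets on the first line of Theorem~\ref{thm:eight} are forcing,
by Theorem~\ref{thm:sigma} and by Theorem~\ref{thm:even} below.
We have not decided whether the two sets on the second line are forcing.
Hence the forcing sets of eight $4$-permutations are the four given by Theorem~\ref{thm:sigma} and possibly $K_3\cup K_4$.

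As in~\cite{CKNPSV,CDN,KLN,Kur}, we perturb the limit of quasirandom sequences while keeping the given densities fixed.
Those papers study the gradients and the Hessians of the densities,
and Kr\'al', Lee and Noel~\cite{KLN} combine the two by a topological argument.
Our perturbations oscillate rapidly.
In Section~\ref{sec:strips}, we show that perturbations inside thin strips control all combinations of densities
except for those that we call inert.
Inertness is an analogue of the Goh condition in optimal control~\cite{Goh}, \cite[Chapter 20]{AS}, although we use no results from that area.
Section~\ref{sec:inert} describes the short inert combinations; the hardest ones to deal with are the cosets $K_j$.
We derive exact formulas for their densities in Section~\ref{sec:cosets}
and use them in Section~\ref{sec:scales} to design a perturbation with several scales.
Theorems~\ref{thm:six} and~\ref{thm:eight} are deduced in Section~\ref{sec:non}.

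\section{Notation}

A \emph{permuton} is a Borel probability measure on $[0,1]^2$ whose two marginals are uniform,
and $\lambda$ denotes the uniform permuton.
Any $k$ points with distinct coordinates form a $k$-permutation, obtained by reading their heights from left to right.
The density $d(\pi,\mu)$ is the probability that $\lvert\pi\rvert$ independent $\mu$-random points form $\pi$;
it is continuous in $\mu$ with respect to weak convergence.
We extend $d$ linearly to formal real combinations $\rho=\sum\alpha_\pi\pi$ of permutations,
identify each set $K_j$ with the sum of its elements, and put
\[\Delta(\rho,\mu)=d(\rho,\mu)-d(\rho,\lambda).\]
By the theory of permutation limits~\cite{HKMRS} (see also~\cite{KP}),
a set $S$ is forcing if and only if $\lambda$ is the only permuton $\mu$ with $\Delta(\pi,\mu)=0$ for all $\pi\in S$.

For a permuton $\mu$, let
\[F_\mu(x,y)=\mu([0,x]\times[0,y])-xy.\]
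This function vanishes on the boundary of the square.
We call $\mu$ \emph{smooth} if it has a smooth density, which is then $1+\partial_x\partial_yF_\mu$.
The norm $\lVert\cdot\rVert$ is always the supremum norm.
The measures of an axis-parallel rectangle under $\mu$ and $\lambda$ differ by at most $4\lVert F_\mu\rVert$.
Hence, replacing a $\mu$-random point by a uniform one
changes the probability that a bounded number of points form a given permutation by $O(\lVert F_\mu\rVert)$.
We say that $\mu$ is \emph{$\gamma$-free} if it agrees with $\lambda$ on $[0,\gamma]\times[0,1]$.

If $\rho=\sum\alpha_\pi\pi$ involves only $k$-permutations, then for $i,j,a,b\in[k]$ with $i\ne j$ we set
\[\alpha_i^a=\sum_{\pi(i)=a}\alpha_\pi\qquad\mbox{and}\qquad\alpha_{ij}^{ab}=\sum_{\pi(i)=a,\;\pi(j)=b}\alpha_\pi .\]
The matrix $M_{ij}=(\alpha_{ij}^{ab})_{a,b\in[k]}$ has zero diagonal, row sums $\alpha_i^a$ and column sums $\alpha_j^b$.

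We will use the Poincar\'e--Miranda Theorem~\cite{Kul}:
a continuous map $f:[-1,1]^D\to\RR^D$ has a zero if $x_if_i(x)\ge0$ whenever $\lvert x_i\rvert=1$.

\section{Perturbations in thin strips}\label{sec:strips}

This section reduces the question whether a set is forcing to a question about its inert combinations, which we now define.
Let $\pi$ be a $k$-permutation, let $i\in[k-1]$, and let $a<b$ be the two values $\pi(i)$ and $\pi(i+1)$. Set
\[E_i(\pi)=\pm\frac{Y_0^{a-1}\,Y_1^{b-a-1}\,Y_2^{k-b}}{(a-1)!\,(b-a-1)!\,(k-b)!},\]
where the sign is positive if and only if $\pi(i)<\pi(i+1)$.
Substituting $(Y_0,Y_1,Y_2)=(y,y'-y,1-y')$, we define the polynomial
\[A_\pi(x,y,y')=k(k-1)\sum_{i=1}^{k-1}\binom{k-2}{i-1}x^{i-1}(1-x)^{k-1-i}E_i(\pi).\]
It has the following meaning for $y<y'$.
Add $k-2$ uniform random points to the points $(x,y)$ and $(x,y')$.
Then $A_\pi(x,y,y')/(k(k-1))$ is the probability of obtaining $\pi$ when $(x,y)$ is regarded as lying just left of $(x,y')$,
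minus the same probability when it is regarded as lying just right of it.
We extend $A$ linearly, and call a combination $\rho$ \emph{inert} if $A_\rho$ is the zero polynomial.

For a permuton $\nu$ with a bounded density $g$, define
\begin{align*}
\omega_\nu(y,y')&=\iint\sgn(x'-x)\,g(x,y)\,g(x',y')\dd x\dd x',\\
\Lambda_{x,\nu}(\rho)&=\frac12\iint_{y<y'}A_\rho(x,y,y')\,\omega_\nu(y,y')\dd y\dd y'.
\end{align*}
Reflecting $\nu$ in the line $x=1/2$ changes the signs of $\omega_\nu$ and $\Lambda_{x,\nu}$.
To \emph{insert} $\nu$ in an interval $J$ means to replace the uniform measure on the strip $J\times[0,1]$
by a horizontally squeezed copy of $\nu$ of total mass $\lvert J\rvert$.

\begin{lemma}\label{lm:strips}
Let $\mu$ be a $\gamma$-free permuton.
Obtain $\mu'$ from $\mu$ by inserting permutons $\nu_J$ with bounded densities
in finitely many non-overlapping intervals $J\subseteq[0,\gamma]$ of length at most $1/N$, and let $x_J\in J$. Then
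\[d(\rho,\mu')=d(\rho,\mu)+\sum_J\lvert J\rvert^2\Lambda_{x_J,\nu_J}(\rho)+O\left(\frac1{N^2}+\frac{\lVert F_\mu\rVert}{N}\right),\]
where the implied constant depends only on $\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is a single $k$-permutation $\pi$.
Couple a $\mu$-random and a $\mu'$-random point so that they either coincide or lie in the same strip at the same height,
and take $k$ independent copies of this coupling.
The two resulting permutations can differ only if two of the $k$ points share a strip.
Since $\sum\lvert J\rvert^2\le1/N$, this happens for more than one pair with probability $O(N^{-2})$.

Fix one of the $\binom k2$ pairs. Both of its points lie in the strip over $J$ with probability $\lvert J\rvert^2$,
and then their heights are independent and uniform.
Given that the heights are $y<y'$, the lower point is on the left with probability $1/2$ under $\mu$
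and with probability $(1+\omega_{\nu_J}(y,y'))/2$ under $\mu'$.
Up to an error of $O(1/N+\lVert F_\mu\rVert)$,
we can regard the other $k-2$ points as uniform and the first coordinates of the pair as equal to $x_J$.
The lemma follows from the interpretation of $A_\pi$ given above.
\end{proof}

\begin{lemma}\label{lm:detect}
Let $\gamma\in(0,1]$. A combination $\rho$ is inert if and only if
$\Lambda_{x,\nu}(\rho)=0$ for all $x\in(0,\gamma)$ and all permutons $\nu$ with bounded densities.
In particular, $\rho$ is inert if $d(\rho,\mu)$ does not depend on $\mu$.
\end{lemma}

\begin{proof}
Suppose that all the values $\Lambda_{x,\nu}(\rho)$ vanish.
Let $a,b:[0,1]\to[1/2,1]$ be measurable functions with integral $2/3$.
Let $\nu$ have density $3(1-b(y))$, $3(a(y)+b(y)-1)$ and $3(1-a(y))$ on the left, middle and right third of the square, respectively.
Then $\nu$ is a permuton and $\omega_\nu(y,y')=a(y)b(y')-b(y)a(y')$.
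So the antisymmetric extension of $A_\rho(x,\cdot,\cdot)$ from the triangle $y<y'$ is orthogonal to $a(y)b(y')$.
Since such functions $a$ span all bounded measurable functions,
the polynomial $A_\rho$ vanishes on an open set, and $\rho$ is inert. The converse is trivial.

For the last claim, cut an interval $I$ into $N$ equal parts and insert $\nu$ in each of them, starting from $\lambda$.
As $N\to\infty$, Lemma~\ref{lm:strips} gives $\int_I\Lambda_{x,\nu}(\rho)\dd x=0$, and $I$ was arbitrary.
\end{proof}

The next theorem is the criterion behind all our negative results.

\begin{theorem}\label{thm:criterion}
Let $S$ be a finite set of permutations and let $\rho_1,\ldots,\rho_D$ be a basis of the space of inert combinations of elements of $S$.
Let $\gamma,\varepsilon>0$ and let $\delta_n$ be positive reals tending to zero.
Suppose that for every large $n$ there is a continuous family $\mu_{n,\theta}$, $\theta\in[-1,1]^D$,
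of non-uniform $\gamma$-free permutons such that
\begin{itemize}
\item[(i)] $\lVert F_{\mu_{n,\theta}}\rVert=O(\delta_n)$ and $\Delta(\pi,\mu_{n,\theta})=o(\delta_n)$ for all $\pi\in S$, uniformly in $\theta$, and
\item[(ii)] $\theta_i\Delta(\rho_i,\mu_{n,\theta})\ge\varepsilon\delta_n^2$ whenever $\lvert\theta_i\rvert=1$.
\end{itemize}
Then $S$ is not forcing. In particular, $S$ is not forcing if $D=0$.
\end{theorem}

\begin{proof}
Let $D'=\lvert S\rvert-D$.
By Lemma~\ref{lm:detect}, there are $D'$ functionals $\Lambda_{x_j,\nu_j}$ with $x_j\in(0,\gamma)$
that are linearly independent on the span of $S$.
By continuity in $x$, there are pairwise disjoint short intervals $I_j\subseteq(0,\gamma)$ near the points $x_j$ such that the functionals
\[\Lambda_j=\lvert I_j\rvert\int_{I_j}\Lambda_{x,\nu_j}\dd x,\qquad j\in[D'],\]
are also linearly independent.
Choose $\rho'_1,\ldots,\rho'_{D'}$ in the span of $S$ such that $\Lambda_j(\rho'_l)$ is one for $j=l$ and zero otherwise.
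Together with $\rho_1,\ldots,\rho_D$, they form a basis of this span.

By (i), we can choose integers $N=N(n)$ such that $1/N=o(\delta_n)$ and
$\Delta(\pi,\mu_{n,\theta})=o(1/N)$ for all $\pi\in S$, uniformly in $\theta$.
For $z\in[-1,1]^{D'}$, we modify $\mu_{n,\theta}$ as follows.
Cut each $I_j$ into $N$ equal parts, and cut each part into two intervals of relative lengths $(1+z_j)/2$ and $(1-z_j)/2$.
Insert $\nu_j$ in the first of them and the reflection of $\nu_j$ in the second.
The resulting permuton $\mu'$ depends continuously on $(\theta,z)$.
It is not uniform, because it agrees with $\mu_{n,\theta}$ on $[\gamma,1]\times[0,1]$.
Since $(1+z_j)^2-(1-z_j)^2=4z_j$, Lemma~\ref{lm:strips} gives
\[\Delta(\rho,\mu')=\Delta(\rho,\mu_{n,\theta})+\frac1N\sum_jz_j\Lambda_j(\rho)+O\left(\frac1{N^2}+\frac{\delta_n}{N}\right)\]
for each $\rho$ in the span of $S$. Hence
\[\Delta(\rho_i,\mu')=\Delta(\rho_i,\mu_{n,\theta})+o(\delta_n^2)\qquad\mbox{and}\qquad\Delta(\rho'_j,\mu')=\frac{z_j+o(1)}{N}.\]
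For large $n$, the Poincar\'e--Miranda Theorem yields $(\theta,z)$ for which all these values are zero. So $S$ is not forcing.

If $D=0$, take $\delta_n=1/n$ and the permutons $(1-n^{-2})\lambda+n^{-2}\mu$, where $\mu$ is a non-uniform $1/2$-free permuton.
\end{proof}

\section{Inert combinations}\label{sec:inert}

We now describe the inert combinations of $4$-permutations and the inert combinations with at most five terms.
We first treat permutations of a common order.

\begin{lemma}\label{lm:same}
Let $k\ge2$. A combination of $k$-permutations is inert if and only if the matrices $M_{i,i+1}$, $i\in[k-1]$, are symmetric.
For $k\le3$, this means that all $k!$ coefficients are equal.
For $k=4$, it means that the coefficients are constant on each of $K_1,\ldots,K_6$.
\end{lemma}

\begin{proof}
The first claim holds because the polynomials $x^{i-1}(1-x)^{k-1-i}y^{a-1}(y'-y)^{b-a-1}(1-y')^{k-b}$ are linearly independent.
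For $k\le3$, the condition says that the coefficients are invariant under swapping adjacent entries.
For $k=4$, the conditions for $i=1,2,3$ read
\begin{align*}
\alpha_{abcd}+\alpha_{abdc}&=\alpha_{bacd}+\alpha_{badc},\\
\alpha_{abcd}+\alpha_{dbca}&=\alpha_{acbd}+\alpha_{dcba},\\
\alpha_{abcd}+\alpha_{bacd}&=\alpha_{abdc}+\alpha_{badc}.
\end{align*}
They hold if the coefficients are constant on the cosets.
Conversely, the first and the third give $\alpha_{abcd}=\alpha_{badc}$.
Hence $\beta_{abcd}=\alpha_{abcd}-\alpha_{dcba}$ satisfies $\beta_{abcd}=\beta_{badc}$, and the second condition says that $\beta_{abcd}=\beta_{acbd}$.
It follows that
\[\beta_{abcd}=\beta_{acbd}=\beta_{cadb}=\beta_{cdab}=\beta_{dcba}=-\beta_{abcd}.\]
So $\alpha_{abcd}=\alpha_{dcba}$, and the coefficients are constant on the cosets.
\end{proof}

\begin{lemma}\label{lm:long}
Let $\rho$ be a non-zero inert combination of at most five $k$-permutations, where $k\ge5$. Then
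\begin{itemize}
\item[(a)] $\alpha_i^a=0$ for all $i,a\in[k]$,
\item[(b)] $M_{i,i+1}=0$ for all $i\in[k-1]$, and
\item[(c)] for some $i\ne j$, the non-zero entries of $M_{ij}$ are exactly the four entries of a $2\times2$ submatrix.
\end{itemize}
In particular, $\rho$ has at least four terms.
\end{lemma}

\begin{proof}
The symmetry of $M_{i,i+1}$ gives $\alpha_i^a=\alpha_{i+1}^a$, so every $\alpha_i^a$ equals $\frac1k\sum\alpha_\pi$.
The matrix $M_{12}$ is symmetric with zero diagonal and has at most five non-zero entries, hence at most four.
So it has a zero row, and (a) follows.

By (a), all rows and columns of each $M_{ij}$ sum to zero.
Thus the non-zero entries of $M_{ij}$ form a bipartite graph with at most five edges and no vertex of degree one.
Such a graph has no edges or its edges form a $4$-cycle.
A symmetric matrix with zero diagonal cannot be supported on the four entries of a $2\times2$ submatrix, which proves (b).

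Finally, choose a position $i$ at which the permutations in $\rho$ do not all agree.
Some value occurs there in at most two of them, hence in exactly two by (a).
If these two differ at the position $j$, then $M_{ij}\ne0$, which proves (c).
\end{proof}

To handle mixed orders, we need a fact about sparse polynomials. Let $Y=Y_0+Y_1+Y_2$.

\begin{lemma}\label{lm:sparse}
Let $T$ be a non-zero homogeneous polynomial in $Y_0,Y_1,Y_2$ that is divisible by $Y^e$, where $e\ge1$.
Then $T$ has at least $3e$ terms. If it has exactly three terms, then $T/Y$ has a single term.
\end{lemma}

\begin{proof}
For each $j$, the terms of $T$ with the least exponent of $Y_j$ add up to a non-zero multiple of $(Y-Y_j)^e$.
There are at least $e+1$ of them, since a non-zero univariate polynomial with a non-zero root of multiplicity $e$ has at least $e+1$ terms.
By homogeneity, any two of these three groups share at most one term. So $T$ has at least $3(e+1)-3$ terms.

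If $T$ has three terms, then the groups are the three pairs of terms,
and $T$ is a monomial times $\beta_0Y_0^s+\beta_1Y_1^s+\beta_2Y_2^s$ with all $\beta_j$ non-zero.
This vanishes for $Y_2=-Y_0-Y_1$ only if $s=1$.
\end{proof}

\begin{lemma}\label{lm:mixed}
Let $\rho$ be an inert combination of at most five permutations of orders at least two.
Then either $d(\rho,\mu)$ does not depend on $\mu$, or all permutations in $\rho$ have the same order, which is at least four.
\end{lemma}

\begin{proof}
Let $k$ be the largest order that occurs in $\rho$.
If $k\le3$, then $\rho$ has the same density in all permutons as some combination of $3$-permutations.
This combination is inert by Lemma~\ref{lm:detect}, and so its density is constant by Lemma~\ref{lm:same}.

Let $k\ge4$ and suppose that $\rho=\rho_k+\rho'$, where $\rho_k$ consists of the terms of order $k$ and $\rho'\ne0$.
For $i\in[k-1]$, put
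\[T_i=\sum_{\lvert\pi\rvert=k}\alpha_\pi E_i(\pi).\]
Each $T_i$ has at most as many terms as $\rho_k$, so at most four.
In the identity $A_\rho=0$, multiply the summand of each permutation $\sigma$ by $(x+(1-x))^{k-\lvert\sigma\rvert}Y^{k-\lvert\sigma\rvert}$,
which makes the identity homogeneous, and compare the coefficients of $x^{i-1}(1-x)^{k-1-i}$.
This expresses $T_i$ as a sum of contributions of the permutations $\sigma$ in $\rho'$, with the following properties.
\begin{itemize}
\item The contribution of $\sigma$ is divisible by $Y^{k-\lvert\sigma\rvert}$,
and for $i=1$ it is a non-zero multiple of $Y^{k-\lvert\sigma\rvert}E_1(\sigma)$.
\item If $\lvert\sigma\rvert=k-1$, then the contribution is
\[\beta_\sigma Y\bigl((k-1-i)E_i(\sigma)+(i-1)E_{i-1}(\sigma)\bigr),\]
where $\beta_\sigma\ne0$ does not depend on $i$, and $E_0(\sigma)=E_{k-1}(\sigma)=0$.
\end{itemize}
If all $T_i$ vanish, then both $\rho_k$ and $\rho'$ are inert.
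By Lemmas~\ref{lm:same} and~\ref{lm:long}, $\rho_k$ has at least four terms.
So $\rho'$ has one term, which is impossible as a single permutation of order at least two is not inert.
Hence some $T_i$ is non-zero.
By Lemma~\ref{lm:sparse}, $\rho_k$ has at least three terms and $\rho'$ contains a permutation $\sigma$ of order $k-1$.
We distinguish two cases.
\begin{itemize}
\item{\bf The combination $\rho'$ has one term.}
Scale $\rho$ so that $\beta_\sigma=1$. Then
\[T_1=(k-2)YE_1(\sigma)\qquad\mbox{and}\qquad T_2=(k-3)YE_2(\sigma)+YE_1(\sigma).\]
Define the weight of a polynomial as the sum of the absolute values of its coefficients
with respect to the basis $Y_0^aY_1^bY_2^c/(a!\,b!\,c!)$.
Each $YE_i(\sigma)$ has weight $k$.
So $T_1$ has weight $k(k-2)$, and therefore $\sum_{\lvert\pi\rvert=k}\lvert\alpha_\pi\rvert\ge k(k-2)$.

The monomials $E_1(\sigma)$ and $E_2(\sigma)$ are not proportional,
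so the trinomials $YE_1(\sigma)$ and $YE_2(\sigma)$ have at most one monomial in common.
Since $T_2$ has at most four terms, they have one in common and it cancels.
Thus $T_2$ has exactly four terms and its weight is less than $k(k-2)$.
But then $\rho_k$ has four terms and they contribute to distinct monomials of $T_2$.
So the weight of $T_2$ is $\sum_{\lvert\pi\rvert=k}\lvert\alpha_\pi\rvert$, a contradiction.

\item{\bf The combination $\rho'$ has two terms.}
Let $\sigma'$ be its other permutation.
Now $\rho_k$ has three terms, so each $T_i/Y$ has at most one term by Lemma~\ref{lm:sparse}.
If $\lvert\sigma'\rvert<k-1$, then $T_1/Y$ is the sum of a monomial and a polynomial with at least three terms, which is impossible.

So $\lvert\sigma'\rvert=k-1\ge3$.
A permutation of order at least three is determined by the sequence of the unordered pairs of its consecutive entries.
Hence there is a least $i\le k-2$ such that $E_i(\sigma)$ and $E_i(\sigma')$ are not proportional.
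If $i>1$, then $E_{i-1}(\sigma)=\pm E_{i-1}(\sigma')$, and this monomial is proportional to neither of them.
So both $E_i(\sigma)$ and $E_i(\sigma')$ survive in $T_i/Y$, a contradiction.\qedhere
\end{itemize}
\end{proof}

We summarize the results of this section as follows.

\begin{theorem}\label{thm:inert}
Let $S$ be a set of at most five permutations such that no non-zero combination of its elements has the same density in all permutons.
Then the space of inert combinations of elements of $S$ is trivial,
or it is spanned by one of $K_1,\ldots,K_6$,
or it is spanned by a single combination of permutations of a common order at least five.
\end{theorem}

\begin{proof}
The permutation of order one is not in $S$.
By Lemmas~\ref{lm:same}, \ref{lm:long} and~\ref{lm:mixed},
each non-zero inert combination has four or five terms of a common order $k\ge4$, and it is a multiple of a coset if $k=4$.

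Suppose that the space has dimension at least two.
Then each element of $S$ is avoided by some non-zero inert combination.
So $\lvert S\rvert=5$, and any four elements of $S$ are exactly the permutations in some inert combination.
All five thus have the same order $k$, and $k\ge5$ because the cosets are disjoint.
Take a position at which the five permutations do not all agree.
Some value occurs there at most twice, so it occurs exactly once among suitably chosen four of the permutations.
This contradicts Lemma~\ref{lm:long}(a).
\end{proof}

\section{Densities of the cosets}\label{sec:cosets}

In this section, we express the density of each coset $K_j$ in terms of the function $F=F_\mu$. Write
\[F(x,y)=m+u(x)+v(y)+H(x,y),\]
where $m=\int F\dd\lambda$, $u(x)=\int F(x,y)\dd y-m$ and $v(y)=\int F(x,y)\dd x-m$.
The functions $u$ and $v$ have mean zero, and $H$ has mean zero in each variable.
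Let $(x_i,y_i)$, $i\in[4]$, be independent $\mu$-random points, and define
\begin{align*}
U&=\int u^2\dd x, & V&=\int v^2\dd y, & w&=\int u(x)v(y)\dd\mu,\\
p&=\int u(x)H\dd\mu, & q&=\int v(y)H\dd\mu, & h&=\int H^2\dd\mu+2\int H^2\dd\lambda,\\
\kappa&=\int H\dd\mu, & r&=\EE\,H(x_1,y_2)H(x_2,y_1). & &
\end{align*}
We will use the identity
\begin{equation}\label{eq:yan}
\Delta(K_1+K_2,\mu)=12\int F^2\dd\mu+24\int F^2\dd\lambda,
\end{equation}
which goes back to Yanagimoto~\cite{Yan}.
Its left side is the sign covariance of Bergsma and Dassios~\cite{BD}; see~\cite{EZ} for this form of the identity.

\begin{lemma}\label{lm:formulas}
For every permuton $\mu$, the values $\Delta_j=\Delta(K_j,\mu)$ satisfy
\begin{align*}
\Delta_1/12&=2h-4w+2(m+\kappa)^2,\\
\Delta_2/12&=3U+3V+6w+2p+2q-h+m^2-2m\kappa-2\kappa^2,\\
\Delta_3/12&=2h+4w+2r-2m^2-4m\kappa,\\
\Delta_4/12&=-3U-3V+6w-2p-2q-h+2r+m^2-2m\kappa,\\
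\Delta_5/12&=3U-3V-6w+2p-2q-h-2r-m^2+2m\kappa,\\
\Delta_6/12&=-3U+3V-6w-2p+2q-h-2r-m^2+2m\kappa.
\end{align*}
\end{lemma}

\begin{proof}
Both sides are continuous in $\mu$ and smooth permutons are dense, so we may assume that $\mu$ is smooth.
Put $s_{ij}=\sgn(x_i-x_j)$ and $t_{ij}=\sgn(y_i-y_j)$. We evaluate the four expectations
\begin{align*}
Z_1&=\EE\,s_{12}t_{12}s_{34}t_{34}, & Z_2&=\EE\,s_{12}t_{23}s_{34}t_{41},\\
Z_3&=\EE\,s_{13}t_{13}s_{14}t_{24}, & Z_4&=\EE\,t_{13}s_{13}t_{14}s_{24}
\end{align*}
in two ways.

We first count patterns.
Four distinct reals can be split into two pairs in three ways, which we call separated, crossing and nested
according to the relative position of the two intervals spanned by the pairs.
The permutations in $K_1\cup K_2$, in $K_4\cup K_5$ and in $K_3\cup K_6$ map the separated pairing
to the separated, crossing and nested one, respectively.
The crossing pairing is preserved exactly by $K_1\cup K_3$, and the even permutations form $K_1\cup K_5\cup K_6$.

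Associate $e_1=s_{12}s_{34}$, $e_2=s_{13}s_{42}$ and $e_3=s_{14}s_{23}$ with the three pairings of $[4]$,
and define $e'_j$ in the same way from $t$.
Transposing two labels permutes the $e_j$ like the pairings and changes all their signs.
So $e_j$ is the sign of the ordering of $x_1,\ldots,x_4$, except for the crossing pairing, where it is the opposite.
If the four points form $\pi$, it follows that $(\sum e_j)(\sum e'_j)=\sgn\pi$,
and that $\sum e_je'_j$ is $3\sgn\pi$ for $\pi\in K_1\cup K_3$ and $-\sgn\pi$ otherwise.
Moreover, $\EE\,e_je'_j=Z_1$, and $\EE\,e_je'_l=-Z_2$ for $j\ne l$. Hence
\begin{align}
3Z_1&=3\Delta_1+\Delta_2-3\Delta_3+\Delta_4-\Delta_5-\Delta_6,\label{eq:z1}\\
3Z_2&=\Delta_1+\Delta_2-\Delta_3+\Delta_4-\Delta_5-\Delta_6.\label{eq:z2}
\end{align}
Next, consider the pairing $\{1,2\},\{3,4\}$.
The sum $s_{13}s_{14}+s_{23}s_{24}+s_{31}s_{32}+s_{41}s_{42}$ is $4$ if this pairing is separated in the first coordinate, and $0$ otherwise.
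The sum $t_{13}t_{24}+t_{14}t_{23}$ is $2$, $0$ or $-2$ if it is separated, crossing or nested in the second coordinate.
Each of the eight terms in the product of these sums has expectation $Z_3$.
This gives the first of the identities
\begin{equation}\label{eq:z34}
3Z_3=\Delta_1+\Delta_2-\Delta_3-\Delta_6,\qquad 3Z_4=\Delta_1+\Delta_2-\Delta_3-\Delta_5.
\end{equation}
The second follows by swapping the coordinates, which exchanges $K_5$ with $K_6$ and fixes the other cosets.

We now express the $Z_j$ through $F$. Let $\ell(x)=2x-1$ and
\[G(x,y)=\EE\,\sgn(x-x_1)\sgn(y-y_1)=4F(x,y)+\ell(x)\ell(y).\]
Integration by parts gives
\[\EE[\ell(y_1)\mid x_1]=-2u'(x_1),\qquad\EE[\ell(x_1)\mid y_1]=-2v'(y_1),\qquad\EE\,\ell(x_1)\ell(y_1)=4m.\]
In particular,
\[Z_1=\Bigl(\int G\dd\mu\Bigr)^2=16(2m+\kappa)^2.\]
Integrating out the second and the fourth point, we get $Z_2=\EE\,G(x_1,y_3)G(x_3,y_1)$, so
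\begin{align*}
Z_2&=16\,\EE\,F(x_1,y_3)F(x_3,y_1)+32\int F(x,y)u'(x)v'(y)\dd\lambda+16m^2\\
&=16(m^2+2w+r)+32w+16m^2=32m^2+64w+16r.
\end{align*}
The function $m+u$ vanishes at $0$ and $1$, so
$\EE[s_{14}t_{24}\mid x_1]=-\EE[s_{14}\ell(y_4)\mid x_1]=4(m+u(x_1))$. Therefore
\begin{align*}
Z_3&=4\int G\cdot(m+u)\dd\mu=16\int F\cdot(m+u)\dd\mu+8\int(m+u)^2\dd x\\
&=24m^2+16m\kappa+24U+16w+16p,
\end{align*}
and symmetrically $Z_4=24m^2+16m\kappa+24V+16w+16q$. Finally, \eqref{eq:yan} says that
\[Z_5:=\Delta_1+\Delta_2=12(3m^2+2m\kappa+3U+3V+2w+2p+2q+h).\]
Since $\sum\Delta_j=0$, the equations \eqref{eq:z1}--\eqref{eq:z34} yield
\[\Delta_4=\tfrac32Z_2-Z_5,\qquad\Delta_3=2Z_5+\tfrac32Z_2-3Z_3-3Z_4,\qquad\Delta_1=\Delta_3+\tfrac32(Z_1-Z_2),\]
and then $\Delta_2=Z_5-\Delta_1$, $\Delta_5=Z_5-\Delta_3-3Z_4$ and $\Delta_6=Z_5-\Delta_3-3Z_3$.
Substituting the values of $Z_1,\ldots,Z_5$ completes the proof.
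\end{proof}

Before using Lemma~\ref{lm:formulas} to show that sets are not forcing, we record a consequence in the other direction.

\begin{theorem}\label{thm:even}
The set $K_1\cup K_5\cup K_6$ of the even $4$-permutations is forcing.
\end{theorem}

\begin{proof}
The points $(x_1,y_2)$ and $(x_2,y_1)$ are uniformly distributed, so $\lvert r\rvert\le\int H^2\dd\lambda\le h/2$. Hence
\[3\Delta_1-\Delta_5-\Delta_6=12(8h+4r+8m^2+8m\kappa+6\kappa^2)\ge72h.\]
If the left side is zero, then $H=0$.
So $F(x,y)=F(x,0)+F(0,y)-F(0,0)=0$ and $\mu=\lambda$.
\end{proof}

The theorem of Crudele, Dukes and Noel~\cite{CDN} can be recovered in the same way. Their combination
$\rho^*=123+321+2143+3412+\frac12(2413+3142)$ satisfies
\[\Delta(\rho^*,\mu)=\tfrac14(3\Delta_1+\Delta_2+\Delta_4)=12h+6r+12m^2+12(m+\kappa)^2\ge9h.\]

\section{Perturbations with several scales}\label{sec:scales}

For a permuton $(1+\varepsilon f)\lambda$ with a fixed $f$, the parameters $w$, $p$ and $q$ are $O(\varepsilon^3)$.
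So the Hessians at $\lambda$ do not see them.
In this section, we construct permutons near $\lambda$ for which these parameters are as large as $U$, $V$ and $h$.
The first lemma will keep all pattern densities under control.

\begin{lemma}\label{lm:first}
For every permutation $\pi$, there are polynomials $f_1(x,y)$ and $f_2(x,y)$ such that every smooth permuton $\mu$ with $F=F_\mu$ satisfies
\[\Delta(\pi,\mu)=\int Ff_1\dd\lambda+\int Ff_2\dd\mu+O\bigl(\lVert F\rVert\cdot\lVert\nabla F\rVert\bigr),\]
where the implied constant depends only on $\pi$.
\end{lemma}

\begin{proof}
Let $k=\lvert\pi\rvert$ and change the distributions of $k$ random points from $\lambda$ to $\mu$ one at a time.
This writes $\Delta(\pi,\mu)$ as a sum of $k$ terms.
In each of them, the indicator of forming $\pi$ is integrated against $\mu-\lambda$ in one point $(x,y)$,
while each of the other points $(x_l,y_l)$ has distribution $\mu$ or $\lambda$.
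Up to functions of $x$ alone and of $y$ alone, the indicator equals $\sum_{a,b}\epsilon_{ab}\mathbf 1[x\le x_a]\mathbf 1[y\le y_b]$,
where the bounded coefficients $\epsilon_{ab}$ depend only on the orderings of the $x_l$ and of the $y_l$.
So the term equals $\sum_{a,b}\EE\,\epsilon_{ab}F(x_a,y_b)$.

Fix $a$ and $b$.
The conditional distribution function of one coordinate of a point, given the other coordinate,
differs from the uniform one by at most $\lVert\nabla F\rVert$.
Also, $\epsilon_{ab}$ has a bounded number of jumps as a function of any single coordinate.
Hence, at the cost of an error $O(\lVert F\rVert\cdot\lVert\nabla F\rVert)$,
we may replace each $y_l$ with $l\ne b$ by an independent uniform variable, and do the same with $x_b$ if $a\ne b$.
Now $(x_a,y_b)$ has distribution $\lambda$ or $\mu$,
and the conditional expectation of $\epsilon_{ab}$ given $(x_a,y_b)$ is a polynomial that does not depend on $\mu$.
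\end{proof}

Call a vector $(U,V,w,p,q,h)\in\RR^6$ \emph{admissible} if the matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}U&w&p\\w&V&q\\p&q&5h/7\end{pmatrix}
\end{equation}
is positive definite. The admissible vectors form an open cone.

\begin{lemma}\label{lm:scales}
Let $\varepsilon>0$ and let $z_\theta$, $\theta\in[-1,1]^D$, be a continuous family of admissible vectors with last coordinate $7/720$.
There are $\gamma>0$ and, for every large $n$, a continuous family of $\gamma$-free permutons $\mu_{n,\theta}$ such that, uniformly in $\theta$,
\begin{itemize}
\item[(a)] $\lVert F_{\mu_{n,\theta}}\rVert=O(n^{-5})$ and $\Delta(\pi,\mu_{n,\theta})=o(n^{-5})$ for every permutation $\pi$, and
\item[(b)] the parameters of $\mu_{n,\theta}$ satisfy that $n^{10}(U,V,w,p,q,h)$ is within $\varepsilon$ of $z_\theta$,
and that $n^5m$, $n^5\kappa$ and $n^{10}r$ are within $\varepsilon$ of zero.
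\end{itemize}
\end{lemma}

\begin{proof}
We begin with some functions on the circle $\TT=\RR/\mathbb Z$.
The functions $\zeta_j(\xi)=\sgn\sin(2^j\pi\xi)$, $j\in[3]$, are orthonormal and have mean zero.
Let $\Psi$ be the even function on $\TT$ that equals $\frac12(x^2-x+\frac16)$ for $x\in[0,1]$.
It has mean zero, $\Psi(0)=1/12$ and $\int\Psi^2=1/720$.
For $z_\theta$, the last entry of the matrix \eqref{eq:gram} is $1/144$.
By the Cholesky decomposition, this matrix is the Gram matrix of vectors $(a_1,a_2,a_3)$, $(b_1,b_2,b_3)$ and $(1/12,0,0)$
that depend continuously on $\theta$.

Let $\psi$ be an even, strictly positive trigonometric polynomial on $\TT$ with integral one, to be chosen later,
and let a tilde denote convolution with $\psi$. Note that $\tilde\Psi''=1-\psi$.
Set $a=\sum a_j\tilde\zeta_j$, $b=\sum b_j\tilde\zeta_j$ and $\chi_\pm=(1\pm\tilde\zeta_1)/2$,
and define the trigonometric polynomials
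\begin{align*}
\Omega(\xi,\sigma,\tau)&=\chi_+(\xi)\tilde\Psi(\sigma-\tau)-\chi_-(\xi)\tilde\Psi(\sigma+\tau),\\
g(\xi,\eta,\sigma,\tau)&=\psi(\xi-\eta)\bigl(\chi_+(\xi)\psi(\sigma-\tau)+\chi_-(\xi)\psi(\sigma+\tau)\bigr).
\end{align*}
The function $g$ is strictly positive, and it integrates to one both over $(\xi,\sigma)$ and over $(\eta,\tau)$.
The function $\Omega$ has mean zero in $\sigma$ and in $\tau$, and
\begin{equation}\label{eq:omega}
\int g\dd\eta=1+\partial_\sigma\partial_\tau\Omega,\qquad
\int_{\TT^4}\Omega g=\int\tilde\Psi\psi\cdot\int(\chi_+^2-\chi_-^2)=0,
\end{equation}
where the last equality holds because $\chi_+^2-\chi_-^2=\tilde\zeta_1$.

We next define the permutons. Substitute
\[\xi=n^3x,\qquad\sigma=n^4x,\qquad\eta=n^3y,\qquad\tau=ny.\]
Expand $g-1$ into exponentials on $\TT^4$.
Each term involves at least one of $\xi$ and $\sigma$, and at least one of $\eta$ and $\tau$.
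So for large $n$, it becomes a multiple of $e^{2\pi\mathrm i(\beta x+\beta'y)}$ with $\beta\beta'\ne0$.
Divide each term by its value of $(2\pi\mathrm i)^2\beta\beta'$, and let $\Phi_n(x,y)$ be the sum of the results.
Then $\Phi_n$ is real and $\partial_x\partial_y\Phi_n=g-1$.
The terms that involve $\eta$ have $\lvert\beta\rvert,\lvert\beta'\rvert\ge n^3/2$.
By \eqref{eq:omega}, the other terms are those of $\partial_\sigma\partial_\tau\Omega$.
If such a term has frequencies $j$ in $\sigma$ and $l$ in $\tau$, then $jl\ne0$, $\beta=jn^4+O(n^3)$ and $\beta'=ln$. Hence
\[\Phi_n=n^{-5}\Omega+O(n^{-6})\qquad\mbox{and}\qquad\nabla\Phi_n=O(1/n).\]
Let $\phi:[0,1]\to[0,1]$ be a smooth function that vanishes on $[0,\gamma]$ and at $1$, and equals one on $[2\gamma,1-\gamma]$. Put
\[F(x,y)=\phi(x)\phi(y)\bigl(\Phi_n(x,y)+n^{-5}a(\xi)+n^{-5}b(\eta)\bigr).\]
Then $\nabla F=O(1/n)$ and
\begin{align}
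n^5F&=\phi(x)\phi(y)\bigl(a(\xi)+b(\eta)+\Omega(\xi,\sigma,\tau)\bigr)+O(1/n),\label{eq:F}\\
1+\partial_x\partial_yF&=1+\phi(x)\phi(y)(g-1)+O(1/n).\label{eq:dens}
\end{align}
The function \eqref{eq:dens} is positive for large $n$, and $F$ vanishes on the boundary of the square.
So \eqref{eq:dens} is the density of a smooth $\gamma$-free permuton $\mu_{n,\theta}$ with $F_{\mu_{n,\theta}}=F$.

If $x$ is uniform in $[0,1]$, then the distribution of $(x,\xi,\sigma)$ tends to the uniform distribution on $[0,1]\times\TT^2$ as $n\to\infty$,
and the same holds for $(y,\eta,\tau)$.
So we can compute limits of integrals by treating $x,y,\xi,\eta,\sigma,\tau$ as independent variables.
All these limits are uniform in $\theta$, since $a$ and $b$ range over a bounded subset of a fixed finite-dimensional space.

The functions $a$, $b$ and $\Omega$ have integral zero on $\TT^4$ both with respect to the uniform measure and with respect to the density $g$.
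By \eqref{eq:F} and \eqref{eq:dens}, both $n^5\int Ff\dd\lambda$ and $n^5\int Ff\dd\mu_{n,\theta}$ tend to zero for every polynomial $f$.
Since $\lVert F\rVert\cdot\lVert\nabla F\rVert=O(n^{-6})$, Lemma~\ref{lm:first} gives (a).

It remains to choose $\psi$ and $\gamma$ so that (b) holds. With $\bar\phi=\int\phi$, we get from \eqref{eq:F} that
\[n^5m=o(1),\qquad n^5u(x)=\bar\phi\,\phi(x)a(\xi)+o(1),\qquad n^5v(y)=\bar\phi\,\phi(y)b(\eta)+o(1).\]
So, up to an error $O(\gamma)$, the limits of the other scaled parameters are obtained from their definitions
by replacing $u$, $v$ and $H$ with $a$, $b$ and $\Omega$,
the measure $\lambda$ with the uniform measure on $\TT^4$, and $\mu$ with the measure that has density $g$.

Now let $\psi$ tend weakly to the point mass at zero.
The measure with density $g$ tends to the distribution in which
$\xi$ and $\tau$ are independent and uniform, $\eta=\xi$ and $\sigma=\zeta_1(\xi)\tau$.
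The functions $a$, $b$ and $\Omega$ stay bounded and tend to
\[\sum a_j\zeta_j,\qquad\sum b_j\zeta_j\qquad\mbox{and}\qquad\zeta_1(\xi)\Psi(\sigma-\zeta_1(\xi)\tau),\]
uniformly away from the finitely many jumps of the functions $\zeta_j$.
Under the limit distribution, the last of these functions equals $\zeta_1(\xi)/12$.
Hence the values of $U$, $V$, $w$, $p$ and $q$ tend to the corresponding entries of the Gram matrix,
that of $h$ tends to $1/144+2/720=7/720$, and that of $\kappa$ tends to zero.
The value of $r$ tends to
\[\EE\,\zeta_1(\xi_1)\zeta_1(\xi_2)\Psi(\tau_1-\tau_2)^2=0,\]
where $\xi_1,\xi_2,\tau_1,\tau_2$ are independent and uniform.
So (b) holds if we first fix $\psi$ sufficiently concentrated, then fix $\gamma$ sufficiently small, and then take $n$ large.
\end{proof}

Let $L_j(U,V,w,p,q,h)$ be the linear form obtained from the expression for $\Delta_j/12$ in Lemma~\ref{lm:formulas} by setting $m=\kappa=r=0$.

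\begin{theorem}\label{thm:cosets}
Let $S$ be a finite set of permutations whose space of inert combinations is spanned by the cosets $K_j$, $j\in I$.
If $I$ is a subset of one of the seven sets in the left column below, then $S$ is not forcing.
\[\begin{array}{c|rrrrrr}
 & U&V&w&p&q&h\\ \hline
\{1,4\} & 8&8&7&-5&-5&14\\
\{2,4\} & 8&8&7&-12&-12&42\\
\{1,5\} & 11&3&3&0&0&6\\
\{1,6\} & 3&11&3&0&0&6\\
\{2,3,5\} & 2&6&-3&0&0&6\\
\{2,3,6\} & 6&2&-3&0&0&6\\
\{2,5,6\} & 2&2&-1&0&0&6
\end{array}\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion}, we may assume that $I$ is not empty.
In each row, the forms $L_j$ with the listed indices are linearly independent and vanish at the listed vector.
This vector is admissible: the leading principal minors of \eqref{eq:gram} are $8,15,100$ in the first row and $8,15,162$ in the second,
and the other rows have $p=q=0$ and $UV>w^2$.

So there are $\beta>0$ and an affine family $z_\theta$, $\theta\in[-1,1]^I$, of admissible vectors with $L_j(z_\theta)=\beta\theta_j$ for all $j\in I$.
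Rescale each $z_\theta$ so that its last coordinate is $7/720$.
The product $\theta_jL_j(z_\theta)$ remains bounded below by a positive constant when $\lvert\theta_j\rvert=1$.
Apply Lemma~\ref{lm:scales} with a sufficiently small $\varepsilon$.
The resulting permutons are not uniform, because they have $h>0$.
With $\delta_n=n^{-5}$, they satisfy condition (i) of Theorem~\ref{thm:criterion} by (a),
and condition (ii) by (b) and Lemma~\ref{lm:formulas}.
\end{proof}

\section{Non-forcing sets}\label{sec:non}

One case of Theorem~\ref{thm:inert} is left, and it can be settled by a second-order expansion.

\begin{lemma}\label{lm:hessian}
Let $S$ be a finite set of permutations whose space of inert combinations is spanned by
a non-zero combination $\rho$ of at most five $k$-permutations, where $k\ge5$. Then $S$ is not forcing.
\end{lemma}

\begin{proof}
For $1\le i<j\le k$, let
\[B_{ij}(x,x')=B_{ji}(x',x)=\frac{x^{i-1}(x'-x)^{j-i-1}(1-x')^{k-j}}{(i-1)!\,(j-i-1)!\,(k-j)!}\]
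if $x<x'$, and let both be zero otherwise. These functions are linearly independent.
If $f$ is bounded and has mean zero in each variable, then expanding the integral that defines a density gives
\[\Delta(\pi,(1+f/n)\lambda)=P_\pi(f)/n+Q_\pi(f)/n^2+O(n^{-3}).\]
Here $P_\pi(f)$ is the integral of $f$ against a polynomial of degree less than $\lvert\pi\rvert$ in each variable, and
\[Q_\rho(f)=\frac{k!}{2}\sum_{i\ne j}\sum_{a\ne b}\alpha_{ij}^{ab}\int B_{ij}(x,x')B_{ab}(y,y')f(x,y)f(x',y')\dd x\dd y\dd x'\dd y'.\]

Take $i$ and $j$ as in Lemma~\ref{lm:long}(c).
Let $a_0$ be the first non-zero row and $b_0$ the first non-zero column of $M_{ij}$.
The entry $(a_0,b_0)$ is non-zero, and we may assume that $a_0<b_0$ by exchanging $i$ and $j$.
The function $C(y,y')=\sum_{a\ne b}\alpha_{ij}^{ab}B_{ab}(y,y')$ is given by a polynomial $C_+$ for $y<y'$ and by a polynomial $C_-$ for $y>y'$.
The polynomial $C_-$ is divisible by $(y')^{b_0-1}$.
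On the other hand, $C_+$ contains the monomial $y^{a_0-1}(y')^{b_0-a_0-1}$, to which only $B_{a_0b_0}$ contributes.
Hence $C_+\ne C_-$.

Let $\mathcal P$ be the space of univariate polynomials whose degree is less than the largest order in $S$.
Choose $y_0\in(0,1/2)$ such that $(C_+-C_-)(\cdot,y_0)$ is not identically zero.
The product of this polynomial with the indicator of $[0,y_0]$ is not a polynomial on $[0,1/2]$.
Let $\varphi_1$ be its component orthogonal to $\mathcal P$ in $L^2[0,1/2]$, extended by zero to $[0,1]$.
The continuous function
\[y'\mapsto\int_0^1C(y,y')\varphi_1(y)\dd y=\int_0^{y'}(C_+-C_-)(y,y')\varphi_1(y)\dd y\]
is positive at $y_0$ and zero on $[1/2,1]$, so it is not a polynomial.
Let $\varphi_2$ be its component orthogonal to $\mathcal P$ in $L^2[0,1]$.
Both $\varphi_1$ and $\varphi_2$ are bounded, and $\iint C(y,y')\varphi_1(y)\varphi_2(y')\dd y\dd y'\ne0$.

For $s,t\in[2]$, define
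\[R_{st}(x,x')=\sum_{i\ne j}\sum_{a\ne b}\alpha_{ij}^{ab}B_{ij}(x,x')\iint B_{ab}(y,y')\varphi_s(y)\varphi_t(y')\dd y\dd y'.\]
By Lemma~\ref{lm:long}(b), only terms with $\lvert i-j\rvert\ge2$ occur, so $R_{st}$ is continuous and vanishes for $x=x'$.
Since $\int B_{ij}(x,x')\dd x'$ does not depend on $j$,
Lemma~\ref{lm:long}(a) shows that $R_{st}$ has mean zero in $x'$, and likewise in $x$.
By the choice of $\varphi_1$ and $\varphi_2$, the function $R_{12}$ is not identically zero.
Fix distinct $x_1,x_2\in(0,1)$ with $R_{12}(x_1,x_2)\ne0$; changing the sign of $\varphi_2$ if needed, assume that this value is positive.

For small $\gamma>0$, let $\psi_s$ be the uniform probability density on $[x_s,x_s+\gamma]$ minus that on $[\gamma,1]$, and put
\[f_\theta(x,y)=\psi_1(x)\varphi_1(y)+\theta\,\psi_2(x)\varphi_2(y),\qquad\theta\in[-1,1].\]
Each $f_\theta$ is non-zero and has mean zero in each variable, and $P_\pi(f_\theta)=0$ for all $\pi\in S$. As $\gamma\to0$,
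\[Q_\rho(f_\theta)\to\frac{k!}2\bigl(R_{11}(x_1,x_1)+2\theta R_{12}(x_1,x_2)+\theta^2R_{22}(x_2,x_2)\bigr)=k!\,\theta R_{12}(x_1,x_2).\]
So we can fix $\gamma$ with $Q_\rho(f_{-1})<0<Q_\rho(f_1)$.
Theorem~\ref{thm:criterion} now applies to the permutons $\mu_{n,\theta}=(1+f_\theta/n)\lambda$ with $\delta_n=1/n$.
\end{proof}

We can now derive the two main results.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Suppose that $S$ is an inclusion-wise minimal forcing set with at most five elements.
No non-zero combination of its elements has constant density,
since otherwise one of the densities would be determined by the others and could be omitted.
So one of the three cases of Theorem~\ref{thm:inert} occurs.
They are excluded by Theorem~\ref{thm:criterion}, Theorem~\ref{thm:cosets} and Lemma~\ref{lm:hessian}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $S$ be a set of $4$-permutations that contains none of the seven listed sets, and let $I=\{j:K_j\subseteq S\}$.
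By Lemma~\ref{lm:same}, the inert combinations of elements of $S$ are spanned by the cosets $K_j$, $j\in I$.
If $4\in I$, then $I$ is a subset of $\{1,4\}$ or of $\{2,4\}$.
If $4\notin I$ and $1\in I$, then $I$ is a subset of $\{1,5\}$ or of $\{1,6\}$.
Otherwise, $I$ is a subset of $\{2,3,5,6\}$ that misses at least one of $3$, $5$ and $6$.
In each case, $S$ is not forcing by Theorem~\ref{thm:cosets}.
\end{proof}

\end{document}
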